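\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}

\title{Optimal error bounds in semi-supervised classification under the cluster assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the cluster assumption, Rigollet bounded the excess-risk on the clusters by a term exponential in the number $n$ of labeled examples plus a term polynomial in the number $m$ of unlabeled examples. We show, under weaker hypotheses, that the second term can be made exponential too. As a result, $m/n\to\infty$ suffices to reach the exact error exponent of an oracle that knows the clusters. For H\"older densities we obtain matching upper and lower minimax bounds in terms of $n$, $m$ and the global margin $\delta$. They exhibit a transition from exponential to polynomial rates when $\delta$ crosses the rate of level set estimation.
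\end{abstract}

\section{Introduction}

Unlabeled examples can help a classifier when the distribution of the features says something about the labels. The \emph{cluster assumption} \cite{s00} is the best known link of this kind. Rigollet \cite{r07} formalized it by requiring the Bayes classifier to be constant on each connected component of a density level set. He showed that if the level set can be estimated from inside at rate $m^{-\alpha}$, then a majority vote on each estimated component has excess-risk $\widetilde O(m^{-\alpha})+e^{-cn}$ on the clusters. As the survey \cite{ml19} points out, this bound is exponential in $n$ only when $m$ is exponentially large in $n$.

Later work has mostly considered other models. Minimax comparisons of supervised and semi-supervised methods can be found in \cite{snz08} and \cite{asw13} for regression functions that are smooth on clusters or in a density-sensitive metric, in \cite{t23} for Gaussian mixtures, and in \cite{g19} for abstract hypothesis classes. The closest result that we know is due to Tan and Zang \cite{tz26}. For a nearest neighbor rule based on the Fermat distance, they bound the excess-risk on the clusters by $e^{-cn/\log n}$ plus a remainder of exponential type in the pooled sample size. They need a smooth positive density and a Lipschitz regression function that stays away from $1/2$ at every point of the clusters, and their lower bound involves $n$ only.

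We work in the model of \cite{r07}, where the regression function is only measurable. We first replace the term $m^{-\alpha}$ by one that is exponentially small in $m$. At the same time we drop the requirement of consistency from inside and obtain the best exponent in $n$. We then look for the optimal dependence on $n$, $m$ and the global margin $\delta$. For instance, for Lipschitz densities on $[0,1]^d$, $d\ge2$, with $\gamma$-exponent $1$ at the chosen level, and with $N=n+m$, the minimax risk is of order
\[
\begin{cases}
n^{-1/2}\exp\big(-\Theta(\min\{n\delta^2,\,N\delta^3\})\big)&\text{if }\delta\gg N^{-1/(d+2)},\\[2pt]
n^{-1/2}+\min\{n^{-1/d},\,N^{-1/(d+2)}\}&\text{if }\delta\ll N^{-1/(d+2)},
\end{cases}
\]
where the second line and the threshold are exact up to powers of $\log N$.

\vspace{0.1in}
\noindent\emph{Outline of the paper.} Section~\ref{model} recalls the model, and Section~\ref{pop} gives the error exponent when the clusters are known. The improved bound is in Section~\ref{main}. Section~\ref{plug} treats H\"older densities and contains the minimax bounds. Section~\ref{disc} says what remains open. All proofs are in Section~\ref{proofs}.

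\vspace{0.1in}
\noindent\emph{Notation.} The letters $c,C$ denote positive constants that may change from line to line and do not depend on $n,m,\delta$. We write $a\asymp b$ for $cb\le a\le Cb$, and $\widetilde O$ hides logarithmic factors. The Lebesgue measure is $\Leb$ and $\cB(x,r)$ is a closed Euclidean ball. Classifiers and estimators may be randomized.

\section{The model}\label{model}

Let $(X,Y)$ have distribution $P$ on $\cX\times\{0,1\}$, where $\cX\subset\R^d$. Put $\eta(x)=P(Y=1|X=x)$ and $g^\star=\1_{\{\eta\ge1/2\}}$. The marginal $P_X$ has a density $p\le L$. We observe $n\ge1$ independent copies $(X_i,Y_i)$ of $(X,Y)$ and, independently, $m$ independent copies of $X$. For a fixed $\lambda>0$, the \emph{clusters} $T_1,T_2,\dots$ are the connected components of $\Gamma=\{p\ge\lambda\}$. Let
\[
\pi_j=P_X(T_j),\qquad \delta_j=\int_{T_j}|2\eta-1|\,\ud P_X .
\]
\begin{description}
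\item[Cluster Assumption CA($\lambda$):] $g^\star$ is constant on each $T_j$.
\item[Geometric Assumption GA:] There are $c_0,r_0,s_0>0$ such that distinct clusters are at distance at least $s_0$, and $\Leb(\cB(x,r)\cap T_j)\ge c_0r^d$ for all $j$, $x\in T_j$ and $r\le r_0$.
\item[Global Margin Assumption GMA($\delta$):] Each $\delta_j$ is either $0$ or at least $\delta$.
\end{description}
GA holds when the clusters are $r_0$-connected and $s_0$-separated in the sense of \cite{r07}. It bounds their number by $(\lambda c_0r_0^d)^{-1}$. GMA($0$) is void. Below, sums and minima over $j$ run over the clusters with $\delta_j>0$.

Performance is measured by the $\lambda$-thresholded excess-risk
\[
\cE_\lambda(\hat g)=\E\int_\Gamma|2\eta-1|\,\1_{\{\hat g\ne g^\star\}}\,\ud P_X .
\]
For a set $G$, write $\Delta(G)=\Leb(G\triangle\Gamma)$. Theorem~4.1 of \cite{r07} assumes CA($\lambda$), $r_0$-connected and $s_0$-separated clusters, $\Leb(\cX)<\infty$, and an estimator $\hat G_m$ with $\E\Delta(\hat G_m)=\widetilde O(m^{-\alpha})$ and $\E\Leb(\hat G_m\setminus\Gamma)=\widetilde O(m^{-2\alpha})$. It provides a classifier such that
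\begin{equation}\label{old}
\cE_\lambda\le\widetilde O\Big(\frac{m^{-\alpha}}{1-\theta}\Big)+\sum_j\delta_je^{-n(\theta\delta_j)^2/2},\qquad0<\theta<1 .
\end{equation}

\section{Results for known marginal distribution}\label{pop}

For $0<\delta\le\pi\le1$, define
\[
H(\pi,\delta)=\pi-\sqrt{\pi^2-\delta^2}=\frac{\delta^2}{\pi+\sqrt{\pi^2-\delta^2}}\ge\frac{\delta^2}{2\pi},
\]
and put $H_j=H(\pi_j,\delta_j)$. The function $H$ decreases in $\pi$ and increases in $\delta$. The following benchmark is an application of Chernoff's theorem \cite{c52}; see \cite{cc95} for an analog in mixture models.

\begin{theorem}\label{thpop}
Under CA($\lambda$), the majority vote on each $T_j$ satisfies $\cE_\lambda\le\sum_j\delta_j(1-H_j)^n$. Conversely, suppose that $\eta$ is a constant different from $1/2$ on $T_j$, and let $P'$ be obtained from $P$ by changing $\eta$ to $1-\eta$ on $T_j$. Then the risks $\cE_\lambda$, $\cE'_\lambda$ of any sequence of classifiers under $P$, $P'$ satisfy $\liminf_n(\cE_\lambda+\cE'_\lambda)^{1/n}\ge1-H_j$.
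\end{theorem}

\section{Main result}\label{main}

There are two sources for the term $m^{-\alpha}$ in \eqref{old}. The level set estimator is controlled only through its mean error, and the points of $\Gamma$ that it misses are not classified. We remove them in turn.

\subsection{Density level set estimation}

\begin{defin}
Let $\phi$ be a positive nonincreasing sequence that tends to $0$. An estimator of $\Gamma$ \emph{has rate $\phi$} if, for each $b\ge1$, its output $\hat G_b$ on $b$ unlabeled examples satisfies $\E\Delta(\hat G_b)\le\phi(b)$. We put $b(\eps)=\min\{b:\phi(b)\le\eps/3072\}$.
\end{defin}

For $1\le k\le m$, run the estimator on $k$ disjoint blocks of $\lfloor m/k\rfloor$ unlabeled examples. Let $\bar G_k$ be the set of points that belong to more than $k/2$ of the outputs. Put $R_k=2^{10}\phi(\lfloor m/k\rfloor)$, and let $\hat k$ be the smallest $k$ such that $\Leb(\bar G_k\triangle\bar G_l)\le2R_l$ for all $k\le l\le m$. This is the median trick \cite{ny83} followed by Lepski's rule \cite{l90}. A similar combination is used for means in \cite{dllo16}.

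\begin{prop}\label{boost}
If the estimator has rate $\phi$, then for all $\eps>0$,
\[
\p\big(\Delta(\bar G_k)>\eps\big)\le\Big(\frac{64\,\phi(\lfloor m/k\rfloor)}{\eps}\Big)^{k/4},\qquad
\p\big(\Delta(\bar G_{\hat k})>\eps\big)\le4\cdot2^{-m/b(\eps)} .
\]
\end{prop}

\subsection{The classifier}

The vote is taken inside the estimated level set, and its outcome is assigned to a larger region that contains the whole cluster.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\bf Pseudo-Algorithm}
\begin{enumerate}
\item Compute an estimator $\hat G$ of $\Gamma$ from the unlabeled sample.
\item For a radius $r>0$, form the open set
\[
O=\{x\in\R^d:\Leb(\hat G\cap\cB(x,r))>r^{d+1}\}.
\]
\item Give each connected component of $O$ the majority label of the labeled examples that lie both in this component and in $\hat G$. Ties, and points outside $O$, get the label $0$.
\end{enumerate}
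\end{minipage}}
\end{center}
Denote the resulting classifier by $\tilde g$.

\begin{theorem}\label{mainth}
Assume CA($\lambda$) and GA. Fix $0<r<\frac12\min\{c_0,r_0,s_0\}$. For $0<\theta<1$, put
\[
H_j(\theta)=H\big(\min\{1,\pi_j+(1-\theta)\delta_j\},\,\theta\delta_j\big),\qquad
\eps_j=\min\Big\{\frac{(1-\theta)\delta_j}{L},\,r^{d+1}\Big\}.
\]
Then, for every estimator $\hat G$,
\begin{equation}\label{general}
\cE_\lambda(\tilde g)\le\sum_j\delta_j\Big\{(1-H_j(\theta))^n+\p\big(\Delta(\hat G)>\eps_j\big)\Big\}.
\end{equation}
In particular, given an estimator with rate $\phi$, the choice $\hat G=\bar G_{\hat k}$ yields
\begin{equation}\label{new}
\cE_\lambda(\tilde g)\le\sum_j\delta_j\Big\{(1-H_j(\theta))^n+4\cdot2^{-m/b(\eps_j)}\Big\}.
\end{equation}
\end{theorem}

We have $H_j(\theta)\ge(\theta\delta_j)^2/2$, and $H_j(\theta)\to H_j$ as $\theta\to1$. When $\phi(b)=\widetilde O(b^{-\alpha})$, the number $b(\eps)$ is at most $\eps^{-1/\alpha}$ up to logarithmic factors. The second term of \eqref{new} is then $\widetilde O(m^{-\alpha}/(1-\theta))$ uniformly in the $\delta_j$, so that \eqref{new} implies \eqref{old}. For each fixed $P$ and $\theta$, this term is $O(e^{-cm})$.

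The next version requires no knowledge of the rate or of the constants in GA.

\begin{cor}\label{cor}
Assume CA($\lambda$), GA and $\E\Delta(\hat G_b)=\widetilde O(b^{-\alpha})$ for some $\alpha>0$. Take $\hat G=\bar G_k$ and $r=1/\log b$, where $b=\lfloor m/k\rfloor$. For each $\theta\in(0,1)$ there is $b_0$, independent of $n$ and $k$, such that for $b\ge b_0$,
\[
\cE_\lambda(\tilde g)\le\sum_j\delta_j(1-H_j(\theta))^n+b^{-\alpha k/5}.
\]
If $k=n\to\infty$ and $m/n\to\infty$, then $\limsup\cE_\lambda(\tilde g)^{1/n}\le1-\min_jH_j$.
\end{cor}

Thus the exponent of Theorem~\ref{thpop} is attained as soon as $m/n\to\infty$. Proposition~\ref{limits} shows that this condition cannot be weakened in general.

\section{Plug-in rules and minimax rates}\label{plug}

From now on $\cX=[0,1]^d$. Fix $\beta,\gamma>0$ and put $\beta_0=\lceil\beta\rceil-1$.

\begin{defin}
The class $\Sigma$ consists of the densities $p$ on $\cX$ such that
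\begin{itemize}
\item[(a)] the partial derivatives of order at most $\beta_0$ are bounded by $L$, and those of order $\beta_0$ are $(\beta-\beta_0)$-H\"older with constant $L$;
\item[(b)] $p$ has $\gamma$-exponent at level $\lambda$, that is, $\Leb\{|p-\lambda|\le\eps\}\le L\eps^\gamma$ for all $\eps>0$.
\end{itemize}
\end{defin}

On this class, plug-in estimators have rate $m^{-\alpha}$ up to logarithms \cite{r07,rv09}, where
\[
\alpha=\frac{\beta\gamma}{2\beta+d}.
\]
We need their large deviations. The next bound is a counterpart for level sets of the bounds of \cite{k14} for classification.

\begin{theorem}\label{dev}
There is a density estimator $\hat p$ based on $m\ge2$ observations such that, uniformly over $p\in\Sigma$, the set $\hat G=\{\hat p\ge\lambda\}$ satisfies $\E\Delta(\hat G)\le Cm^{-\alpha}$ and
\[
\p\big(\Delta(\hat G)>\eps\big)\le2\exp\big(-c\,m\,\eps^{1+2/\gamma}\big),\qquad Cm^{-\alpha}\le\eps\le1 .
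\]
Moreover, $\|\hat p-p\|_\infty\le m^{-\beta/(2\beta+d)}\log m$ with probability at least $1-C/m$.
\end{theorem}

Let $\cP(\delta)$ be the set of distributions with $p\in\Sigma$ that satisfy CA($\lambda$), GMA($\delta$), and GA with fixed constants. The minimax risk is
\[
\cR_{n,m}(\delta)=\inf_{\hat g}\sup_{P\in\cP(\delta)}\cE_\lambda(\hat g).
\]
Put $N=n+m$ and $h_N=N^{-1/(2\beta+d)}$. Call a pair $(h,\ell)$ \emph{admissible} if $0<h\le\ell\le1$, with $\ell=h$ required when $\beta\le1$. Define
\[
V(h,\ell)=\ell^{\beta\gamma}(h/\ell)^\beta,\qquad M(h,\ell)=\ell^{\beta\gamma-d}(\ell/h)^{d-1},
\]
\begin{equation}\label{psi}
\Psi=\max\big\{V(h,\ell):(h,\ell)\text{ admissible},\ h\le h_N,\ nV(h,\ell)\le M(h,\ell)\big\}.
\end{equation}
Here $V$ is the volume of a layer along the boundary of $\Gamma$, made of $M$ pieces of width $h$. The first constraint says that the density estimator cannot resolve the pieces. The second says that each piece receives at most about one label. Taking $\ell=h$, and noting that $V\le h^{\beta\gamma}$ when $(\beta\wedge1)\gamma\le1$, we get
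\begin{equation}\label{psibounds}
\min\{N^{-\alpha},n^{-\beta\gamma/d}\}\le\Psi\le N^{-\alpha}.
\end{equation}
Since $V/M=h^d(h/\ell)^{\beta-1}$, we also have
\[
\Psi=\begin{cases}
\min\{N^{-\alpha},\,n^{-\beta\gamma/d}\}&\text{if }\beta\le1\text{ or }\gamma\le d/(d+\beta-1),\\
\min\{N^{-\alpha},\,n^{-\beta/(d+\beta-1)}\}&\text{if }\beta\ge1\text{ and }\gamma=1,\\
N^{-\alpha}&\text{if }N\ge n^{1+2\beta/d}.
\end{cases}
\]
We call $(\beta,\gamma)$ \emph{exceptional} if $\beta>2$ and $1/\beta\le\gamma<1$.

\begin{theorem}\label{minimax}
Let $d\ge2$, $(\beta\wedge1)\gamma\le1$ and $\beta\gamma\le d$. Let $L$ be large enough and $c_0,r_0$ small enough, depending on $d,\beta,\gamma,\lambda$. The following holds for all $n\ge1$, $m\ge0$ with $N\ge C$.
\begin{itemize}
\item[(i)] If $N^{-\alpha}\log N\le\delta\le c$, then, with $\Lambda=\min\{n\delta^2,\,N\delta^{1+2/\gamma}\}$,
\[
c\,n^{-1/2}e^{-C\Lambda}\le\cR_{n,m}(\delta)\le C\,n^{-1/2}e^{-c\Lambda}.
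\]
\item[(ii)] If $0\le\delta\le cN^{-\alpha}(\log N)^{-2\gamma}$, then
\[
\cR_{n,m}(\delta)\ge c\big(n^{-1/2}+(\log N)^{-2(\gamma\vee1)}\Psi\big).
\]
If $(\beta,\gamma)$ is not exceptional, or if $N\ge n^{1+2\beta/d}$, then for every $\delta\ge0$,
\[
\cR_{n,m}(\delta)\le C(\log N)^{3+\gamma}\big(n^{-1/2}+\Psi\big).
\]
\end{itemize}
\end{theorem}

The condition $(\beta\wedge1)\gamma\le1$ is needed for $p$ to cross the level $\lambda$ at all \cite[Proposition~4.1]{rv09}. By part (i), a pooled sample of size $N\asymp n\max\{1,\delta^{1-2/\gamma}\}$ is necessary and sufficient for an exponent of order $n\delta^2$. By part (ii), the term $m^{-\alpha}$ of \eqref{old} is unavoidable, up to logarithms, when the margin is small and $m\ge n^{1+2\beta/d}$. For smaller $m$ it can be beaten by a power of $n$, by using labels near the boundary of $\Gamma$.

Finally, two of the restrictions above are necessary.

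\begin{prop}\label{limits}
In the setting of Theorem~\ref{minimax}:
\begin{itemize}
\item[(a)] If $\gamma<2$, then for every $A>0$ there are two distributions in $\cP(0)$, each with one cluster, such that any sequence of classifiers with $m\le An$ has $\limsup_n\cE_\lambda^{1/n}>1-H_1$ under one of them.
\item[(b)] If $\gamma=1/3$ and $3<\beta<3(d-1)$, then $\cR_{n,0}(0)\ge c(\log n)^{-2/3}n^{-\beta/(\beta+3d-3)}$. This exceeds $n^{-1/2}+\Psi$ by a power of $n$.
\end{itemize}
\end{prop}

\section{Discussion}\label{disc}

The cluster assumption gives exponential rates with far fewer unlabeled examples than \eqref{old} suggests. The level set has to be estimated only to an accuracy comparable to the margin. Beyond that accuracy, what matters is the probability of failing to reach it.

The classifier of Section~\ref{upper}, Steps 1 and 2, does not use $\lambda$. For non-exceptional $(\beta,\gamma)$ it satisfies the upper bound of Theorem~\ref{minimax}(ii) at every level at which the assumptions hold. In the polynomial regime, ignorance of $\lambda$ therefore costs at most logarithmic factors.

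Theorem~\ref{minimax} does not determine the logarithmic factors, or the risk in the logarithmic window around $\delta=N^{-\alpha}$. It does not cover $d=1$ or $\beta\gamma>d$, although Theorems~\ref{mainth} and~\ref{dev} still apply there. For exceptional $(\beta,\gamma)$, small margin and $N<n^{1+2\beta/d}$, we do not know the minimax rate, and Proposition~\ref{limits}(b) shows that it is not always given by \eqref{psi}.

\section{Appendix: proofs}\label{proofs}

Throughout, $u=p-\lambda$, and $\sigma_j\in\{-1,1\}$ is the value of $2g^\star-1$ on $T_j$.

\subsection{Proof of Theorem~\ref{thpop}}

For a set $G$, let $Z(G)=\sigma_j\sum_{i\le n}(2Y_i-1)\1_{\{X_i\in G\}}$ and $a_\pm=P(X\in G,\,2Y-1=\pm\sigma_j)$. If $a_+>a_-$, then
\begin{equation}\label{chernoff}
\begin{split}
\p(Z(G)\le0)&\le\inf_{t\ge0}\big(1-a_+-a_-+a_+e^{-t}+a_-e^t\big)^n\\
&=\big(1-H(a_++a_-,\,a_+-a_-)\big)^n.
\end{split}
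\end{equation}
For $G=T_j$ we have $a_++a_-=\pi_j$ and $a_+-a_-=\delta_j$, which gives the upper bound.

For the converse, the label given to any $x\in T_j$ is a test between $P$ and $P'$. The likelihood ratio test is based on the sign of $Z(T_j)$, so the two error probabilities add up to at least $\p(Z(T_j)\le0)$. By Chernoff's theorem, the $n$th root of this probability tends to $1-H_j$. Integrating over $T_j$ against $|2\eta-1|\,\ud P_X$ concludes the proof.

\subsection{Proof of Proposition~\ref{boost}}

Call a block bad if its output has $\Delta>\eps/4$. The blocks are bad independently, each with probability at most $q=4\phi(\lfloor m/k\rfloor)/\eps$, and we may assume $q\le1$. Every point of $\bar G_k\triangle\Gamma$ is misplaced by at least $k/2$ outputs. If fewer than $k/4$ blocks are bad, it is misplaced by at least $k/4$ good ones, and so $\Delta(\bar G_k)\le(4/k)\,k\eps/4=\eps$. The probability of at least $k/4$ bad blocks is at most $2^kq^{k/4}$. This proves the first bound.

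In particular, $\p(\Delta(\bar G_l)>R_l)\le2^{-l}$. With probability at least $1-2^{1-k}$, we thus have $\Delta(\bar G_l)\le R_l$ for all $l\ge k$. Since $R_l$ is nondecreasing, this implies $\hat k\le k$ and $\Delta(\bar G_{\hat k})\le3R_k$. Take $k=\lfloor m/b(\eps)\rfloor$, for which $3R_k\le\eps$. If this $k$ is $0$, the second bound is trivial.

\subsection{Proofs of Theorem~\ref{mainth} and Corollary~\ref{cor}}

Fix $j$ and condition on an unlabeled sample for which $\Delta(\hat G)\le\eps_j$. For $x\in\Gamma$,
\[
\Leb(\hat G\cap\cB(x,r))\ge c_0r^d-r^{d+1}>r^{d+1},
\]
so $\Gamma\subset O$. If $\cB(x,r)$ does not meet $\Gamma$, then $\Leb(\hat G\cap\cB(x,r))\le r^{d+1}$ and $x\notin O$. Hence $O$ is covered by the closed $r$-neighborhoods of the clusters, which are finitely many disjoint closed sets. It follows that $T_j$ lies in a component $O_j$ of $O$, and that $O_j\cap\Gamma=T_j$.

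The vote for $O_j$ is taken on $G=\hat G\cap O_j$, and $G\triangle T_j\subset\hat G\triangle\Gamma$. Therefore $P_X(G\triangle T_j)\le(1-\theta)\delta_j$, which gives
\[
a_+-a_-\ge\theta\delta_j,\qquad a_++a_-\le\min\{1,\pi_j+(1-\theta)\delta_j\}.
\]
By \eqref{chernoff}, the whole of $T_j$ is labeled correctly except with conditional probability at most $(1-H_j(\theta))^n$. The loss on $T_j$ never exceeds $\delta_j$, and \eqref{general} follows. Proposition~\ref{boost} then gives \eqref{new}.

In the corollary, for $b$ large the radius $1/\log b$ satisfies the condition of the theorem, and $64\phi(b)/\eps_j\le b^{-4\alpha/5}$ for each of the finitely many $j$. The first claim follows from \eqref{general} and the first bound of Proposition~\ref{boost}. For $k=n$, the $n$th root of $b^{-\alpha k/5}$ tends to $0$, and it remains to let $\theta\to1$.

\subsection{Proof of Theorem~\ref{dev}}

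Partition $\cX$ into cubes $Q$ of side $h=1/\lceil m^{1/(2\beta+d)}\rceil$, so that $mh^d\asymp h^{-2\beta}$. Let $\mathcal K$ be the kernel of the orthogonal projection of $L^2(\cX)$ onto the functions that are polynomials of degree at most $\beta_0$ on each cube. Then $|\mathcal K|\le Ch^{-d}$, and $\mathcal K(x,y)=0$ unless $x$ and $y$ lie in the same cube.

Draw a Poisson variable $m^*$ with mean $m/2$. Let $\hat p(x)$ be $2/m$ times the sum of $\mathcal K(x,\cdot)$ over the first $m^*$ observations, and put $\hat p=0$ if $m^*>m$. Since $\p(m^*>m)\le e^{-m/6}$, we may argue as if the sample were infinite, at an additive cost $e^{-m/6}$. The restrictions of $\hat p$ to distinct cubes are then independent.

By Taylor's formula, $|\E\hat p-p|\le Ch^\beta$. By Bernstein's inequality for Poisson sums, $\p(|\hat p(x)-\E\hat p(x)|\ge t)\le2e^{-cmh^dt^2}$ for $0\le t\le L+\lambda$. On a cube, the polynomial $\hat p-\E\hat p$ is bounded by a constant times its largest absolute value at a fixed number of points. A union bound therefore gives the claim about $\|\hat p-p\|_\infty$. We also obtain, for some $c_1>0$,
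\[
\p(x\in\hat G\triangle\Gamma)\le\p\big(|\hat p(x)-p(x)|\ge|u(x)|\big)\le Ce^{-2c_1mh^du(x)^2}.
\]
The $\gamma$-exponent gives $\int_\cX e^{-c_1mh^du^2}\le Ch^{\beta\gamma}$, and so $\E\Delta(\hat G)\le Cm^{-\alpha}$.

Let $D_Q=\int_{Q\cap(\hat G\triangle\Gamma)}u^2$ and $D=\sum_QD_Q$. Jensen's inequality for the uniform distribution on $Q$ yields
\[
\E e^{c_1mD_Q}\le h^{-d}\int_Q\E\exp\big(c_1mh^du^2\1_{\hat G\triangle\Gamma}\big)\le1+Ch^{-d}\int_Qe^{-c_1mh^du^2}.
\]
By independence,
\[
\log\E e^{c_1mD}\le Ch^{\beta\gamma-d}\le Cm\,(m^{-\alpha})^{1+2/\gamma}.
\]
If $\Delta(\hat G)>\eps$, then $|u|>(\eps/2L)^{1/\gamma}$ on a part of $\hat G\triangle\Gamma$ of measure at least $\eps/2$, so $D\ge c\eps^{1+2/\gamma}$. Markov's inequality completes the proof.

\subsection{Proof of Theorem~\ref{minimax}: upper bounds}\label{upper}

Discard $\lfloor n/2\rfloor$ of the labels. This leaves at least $n/2$ labeled examples and at least $N/3$ independent unlabeled ones. Apply \eqref{general} with $\theta=1/2$, a fixed $r$, and the estimator of Theorem~\ref{dev}. Then $\eps_j\ge c\delta_j$. Since the number of clusters is bounded, the first terms of \eqref{general} add up to at most $Cn^{-1/2}e^{-cn\delta^2}$.

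In case (i), the second terms add up to at most $2\exp(-cN\delta^{1+2/\gamma})$. As $\beta\gamma\le d$, we have $N\delta^{1+2/\gamma}\ge(\log N)^{1+2/\gamma}$, so we can extract a factor $N^{-1/2}$ by halving $c$. This proves the upper bound in (i).

For any $\delta$, Markov's inequality bounds the second terms by $CN^{-\alpha}$. This proves the upper bound in (ii) when $N\ge n^{1+2\beta/d}$. It remains to treat non-exceptional $(\beta,\gamma)$. We keep writing $n$ for the number of remaining labels, which only affects constants.

\paragraph{Step 1: voting on many sets at once.} We claim that for any finite family $\cG$ of sets there is a classifier $\hat g$ such that, for every $G\in\cG$ that is contained in a cluster,
\begin{equation}\label{groups}
\E\int_G|2\eta-1|\1_{\{\hat g\ne g^\star\}}\ud P_X\le C\log(2n|\cG|)\,\min\Big\{\Leb(G),\sqrt{\Leb(G)/n}\Big\}.
\end{equation}
This is the reduction of multi-group learning to sleeping experts of Tosh and Hsu \cite{th22}, with the weights of \cite{bm07,gse14}. We include the short proof.

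An expert is a triple $(G,\sigma,\kappa)$ with $G\in\cG$, $\sigma=\pm1$ and $1/\kappa\in\{2,\dots,n+1\}$. Each starts with weight $w=1$. At time $i$, put
\[
f_i(x)=\frac{\sum w\kappa\sigma\1_G(x)}{\sum w\kappa\1_G(x)}\in[-1,1],
\]
where the sums run over all experts and $0/0=0$. Then multiply the weight of each expert by $1+\kappa\rho_i$, where $\rho_i=\frac12\1_G(X_i)(2Y_i-1)(\sigma-f_i(X_i))$. By the definition of $f_i$ the total weight does not change, so no weight exceeds $2n|\cG|$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, every expert satisfies
\[
\sum_i\rho_i\le\kappa^{-1}\log(2n|\cG|)+\kappa\sum_i\1_G(X_i).
\]
If $G\subset T_j$ and $\sigma=\sigma_j$, then $\E\rho_i=\frac12\E\int_G|2\eta-1|(1-\sigma f_i)\,\ud P_X$. For $\hat g=\1_{\{\sum_if_i>0\}}$, the left side of \eqref{groups} is therefore at most
\[
2\log(2n|\cG|)/(n\kappa)+2\kappa P_X(G).
\]
If $nP_X(G)>1$, take $1/\kappa=\lceil\sqrt{nP_X(G)}\rceil$. Otherwise use the trivial bound $P_X(G)$. This proves \eqref{groups}.

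\paragraph{Step 2: covering $\Gamma$ from inside.} Choose dyadic numbers $h_1\le h_0$ with $h_0\asymp h_N(\log N)^{1/\beta}$ and $h_1^{\beta\gamma}\asymp1/N$, such that $\|\hat p-p\|_\infty\le h_0^\beta$ with probability at least $1-C/N$. We condition on an unlabeled sample in this event.

Let $\cF$ consist of the functions $\hat p-t$ and of the polynomials of degree at most $\beta_0$, where $t$ and the coefficients range over $[-C,C]\cap N^{-C}\mathbb Z$ for a large integer $C$. As $\lambda\le L$ unless $\Gamma$ is empty, this integer need not depend on $\lambda$. Apply Step~1 to the family $\cG$ of all sets $Q\cap\{f\ge0>f'\}$, where $f,f'\in\cF$ and $Q$ is a dyadic cube of side at least $h_1$. Then $\log(2n|\cG|)\le C\log N$.

For each dyadic cube $Q$ of side $h\in[h_1,h_0]$, there is $f_Q\in\cF$ with $u-Ch^\beta\le f_Q\le u$ on $Q$. For $h<h_0$ we take a shifted and rounded Taylor polynomial. For $h=h_0$ we take one function $f_0=\hat p-t$ for all cubes. Consider the following members of $\cG$:
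\begin{itemize}
\item the sets $Q\cap\{f_0\ge0\}$, for $Q$ in a fixed dyadic partition into cubes of diameter less than $s_0$;
\item the sets $G_Q=Q\cap\{f_Q\ge0>f_{Q'}\}$, for $Q$ of side $h\in[h_1,h_0)$ with parent $Q'$.
\end{itemize}
Each is a subset of $\Gamma$ of diameter less than $s_0$, so it lies in one cluster. Together they cover $\{u\ge Ch_1^\beta\}$: for such a point $x$, consider the largest cube $Q\ni x$ with $f_Q(x)\ge0$. The rest of $\Gamma$ has measure at most $C/N$. By \eqref{groups}, the sets of the first kind contribute at most $Cn^{-1/2}\log N$ to the risk. For those of the second kind,
\[
G_Q\subset Q\cap W_h,\qquad W_h=\{|u|\le Ah^\beta\},
\]
for a constant $A$.

\paragraph{Step 3: counting cubes.} We show that the dyadic cubes of side $h$ that meet $W_h$ can be divided into at most $C\log N$ groups with the following property. For each group there is an admissible $(h,\ell)$ such that the group has at most $CM(h,\ell)$ cubes, and these contain a part of $W_h$ of measure at most $CV(h,\ell)$. Recall that $\Leb(W_h)\le Ch^{\beta\gamma}$.

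\emph{Case $\beta\le1$.} We have $|u|\le Ch^\beta$ on all these cubes, so there are at most $Ch^{\beta\gamma-d}$ of them. One group with $\ell=h$ suffices.

\emph{Case $\beta>1$, $\gamma=1$.} We have $|u|\le Ch$ on these cubes, so there are at most $Ch^{1-d}$ of them. One group with $\ell=1$ suffices.

\emph{Case $1<\beta\le2$.} Pick $x_Q\in Q\cap W_h$, and group the cubes according to the largest dyadic $\ell\ge h$ such that $\max_i|\partial_iu(x_Q)|\ge2L\sqrt d\,\ell^{\beta-1}$. Cubes for which there is no such $\ell$ have $|u|\le Ch^\beta$, and form one more group as in the first case. For the others, let $Q^*$ be the ancestor of $Q$ of side $\ell$. On $Q^*$, one partial derivative has constant sign and absolute value at least $c\ell^{\beta-1}$, all partial derivatives are at most $C\ell^{\beta-1}$, and $|u|\le C\ell^\beta$. By the last property there are at most $C\ell^{\beta\gamma-d}$ such $Q^*$. By the first two, $\Leb(W_h\cap Q^*)\le C\ell^{d-\beta}h^\beta$, and $W_h$ meets a bounded number of cubes of side $h$ in each column of $Q^*$ parallel to the distinguished axis. There are $(\ell/h)^{d-1}$ columns, and the claim follows.

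\emph{Case $\beta>1$, $\beta\gamma<1$.} Let $\nu(h)$ be the number of cubes. It suffices to prove $\nu(h)\le Ch^{\beta\gamma-d}$. We use the following consequence of Wongkew's theorem \cite{w93}: if a cube is cut into $b^d$ equal subcubes, the zero set of a nonzero polynomial meets at most $C_1b^{d-1}$ of them, where $C_1$ depends only on $d$ and the degree.

Let $b$ be a power of $2$, and let $f$ be a Taylor polynomial of $u$ on a cube $Q$ of side $h$. Then $W_h\cap Q\subset\{|f|\le A'h^\beta\}$ for a constant $A'$. If the latter set contains one of the $b^d$ subcubes, then $|u|\le C_bh^\beta$ on $Q$ by equivalence of norms on polynomials, and there are at most $C'_bh^{\beta\gamma-d}$ such $Q$. Otherwise, every subcube that meets $W_h$ also meets the zero set of the nonzero polynomial $f^2-(A'h^\beta)^2$. Since $W_{h/b}\subset W_h$,
\[
\nu(h/b)\le C_1b^{d-1}\nu(h)+b^dC'_bh^{\beta\gamma-d}.
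\]
Choose $b$ with $C_1b^{d-1}\le\frac12b^{d-\beta\gamma}$. Then $\nu(h)h^{d-\beta\gamma}$ is bounded, by induction.

\paragraph{Step 4: summation.} By \eqref{groups} and the Cauchy--Schwarz inequality, one group contributes at most $C\log N\cdot\min\{V,\sqrt{MV/n}\}$. Dividing both $h$ and $\ell$ by $h_0/h_N$ divides $V$ by at most $C(\log N)^\gamma$ and does not decrease $M$. At the cost of this factor we may thus assume $h\le h_N$. We then have
\[
\min\{V,\sqrt{MV/n}\}\le n^{-1/2}+\Psi .
\]
Indeed, this is clear if $nV\le M$ or $MV\le1$. Otherwise, since $V<M$, there is $s>1$ with $nV^s=M^s$. The pair $(h^s,\ell^s)$ has parameters $V^s,M^s$ and is feasible in \eqref{psi}, so $\sqrt{MV/n}\le\sqrt{M^sV^s/n}=V^s\le\Psi$. There are at most $C(\log N)^2$ groups over all scales, and the upper bound in (ii) follows.

\subsection{Proof of Theorem~\ref{minimax}: lower bounds}\label{lower}

The densities are built from bumps, as is usual for level sets and classification \cite{at07,rv09}. Part (ii) uses the moment matching method of \cite{lns99}, with Chebyshev extrapolation in the spirit of \cite{wy19}. We use repeatedly the Bretagnolle--Huber inequality \cite[Chapter~2]{t09}: the two error probabilities of a test between laws at Kullback divergence $\mathrm{KL}$ add up to at least $\frac12e^{-\mathrm{KL}}$.

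\paragraph{Step 1: a profile.} Let $\xi(y)$ be the smooth radial function equal to $0$ for $\|y\|\le1$, to $1$ for $\|y\|\ge2$, and to $e^{-1/s}/(e^{-1/s}+e^{-1/(1-s)})$ for $\|y\|=1+s$, $0<s<1$. Its radial derivative is at least $8\xi(1-\xi)$. Put $w_t=w+t\omega$, where
\[
\begin{array}{lll}
w=\xi,&\omega=1-\xi-\zeta&\text{if }\beta>1,\\[2pt]
w=\min\{1,(\|y\|-1)_+^\beta\},&\omega=(1-\|y\|)_+^\beta-\zeta&\text{if }\beta\le1 .
\end{array}
\]
Here $\zeta$ is smooth, takes values in $[0,1/2]$, is supported in $\{2<\|y\|<8\}$, and is chosen so that $\int\omega=0$.

Let $0<\tau\le|t|\le1$. For $t>0$ we have $w_t\ge0$. For $t<0$ the set $\{w_t<0\}$ is an open ball of radius between $1$ and $2$. Also $w_t\ge1/2$ for $\|y\|\ge2$, and
\begin{equation}\label{profile}
\Leb\{\|y\|\le2:|w_t(y)|\le\eps\}\le C(\eps/\tau)^\gamma .
\end{equation}
To check \eqref{profile}, we may assume $\eps\le\tau/2$. For $\beta\le1$, use $|w_t|\ge\tau\,|\|y\|-1|^\beta$ and $\gamma\le1/\beta$. For $\beta>1$, the set is empty if $t>0$. If $t<0$, then $\tau/4\le\xi\le3/4$ on it, so the radial derivative of $w_t$ is at least $\tau/2$ there, and we use $\gamma\le1$.

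\paragraph{Step 2: the densities.} Let $B=\cB(o,\rho)$, where $o$ is the center of $\cX$ and $\rho\le1/4$ is so small that $d\rho^\beta\le1/2$ and $(\lambda+1)\Leb(\cB(o,2\rho))<1$. Fix a $\beta$-H\"older function $u_0:\cX\to[-\lambda,1]$ that is positive in the interior of $B$, negative outside $B$, equal to $-\lambda$ outside $\cB(o,2\rho)$, and such that $|u_0|=\mathrm{dist}(\cdot,\partial B)^{\beta\wedge1}$ near $\partial B$. Fix three disjoint closed balls $B_0,B_1,B_2$ in the interior of $B$.

In $B_1$ or $B_2$, with center $z$, we may insert a \emph{pattern} with parameters $(\ell,\tau)$, where $\ell$ is below a small constant and $\tau^\gamma\ell^{\beta\gamma-d}\ge1$. Place $\lceil2\tau^\gamma\ell^{\beta\gamma-d}\rceil$ disjoint balls $\cB(z_k,8\ell)$ in a cube $z+[-R,R]^d$ with $R^d\le C\ell^{\beta\gamma}$. For $\tau\le|t_k|\le1$, put
\[
U(x)=\sum_{i=1}^d\big(|x^{(i)}-z^{(i)}|-R\big)_+^\beta+\ell^\beta\Big\{1+\sum_k\Big(w_{t_k}\Big(\frac{x-z_k}{\ell}\Big)-1\Big)\Big\}.
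\]
Replace $u_0$ by $(1-\chi)u_0+\chi U$, where $\chi$ is a fixed smooth cutoff supported in the chosen ball and equal to $1$ near $z$. We use patterns in two ways. Each produces \emph{cells} of some width $h$. A cell has a center $x_k$, a free parameter $t_k$ with $\tau\le|t_k|\le1$ that multiplies the bump $\psi_k(x)=h^\beta\omega((x-x_k)/h)$, and a set $S_k$ that does not depend on the free parameters.

\emph{Type I.} The cells are the balls of the pattern: $h=\ell$, $x_k=z_k$ and $S_k=\{\|x-x_k\|<h\}$. Then
\[
\Leb(S_k)\asymp h^d,\qquad\sum_k\Leb(S_k)\asymp\tau^\gamma h^{\beta\gamma}.
\]

\emph{Type II} (for $\beta>1$). Start from the pattern $U$ with parameters $(\ell,1)$ and all coefficients equal to $-1$. It vanishes on the spheres of radius $3\ell/2$ around its centers. On the shells between the radii $5\ell/4$ and $7\ell/4$, its radial derivative is of order $\ell^{\beta-1}$. For $h\le c_*\ell$, choose on each sphere $\asymp(\ell/h)^{d-1}$ centers $x_k$ of disjoint balls of radius $8h$, and add $\sum_kt_k\psi_k$ to $U$. For a small constant $c_*$, these balls lie well inside the shells, and on the shells the radial derivative and the norm of the gradient remain of order $\ell^{\beta-1}$. With $U$ unperturbed, put $S_k=\{\|x-x_k\|<h,\ |U(x)|<\tau h^\beta\}$. Then
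\[
\Leb(S_k)\asymp\tau\,\frac{V(h,\ell)}{M(h,\ell)},\qquad\sum_k\Leb(S_k)\asymp\tau V(h,\ell).
\]

Add $\lambda$ to the function obtained. The result is nonnegative, and its integral is less than $1$ and does not depend on the free parameters. We obtain a density $p$ by adding a multiple of a fixed smooth density supported in $B_0$. It satisfies $p\ge\lambda/2$ on $B$, and for both types
\begin{equation}\label{inout}
S_k\subset\Gamma\ \text{ if }t_k>0,\qquad S_k\cap\Gamma=\emptyset\ \text{ if }t_k<0 .
\end{equation}

We now check that $p\in\Sigma$ and that GA holds, with constants independent of $h,\ell,\tau$ and the $t_k$. The H\"older norm is bounded because the bumps at a given scale have disjoint supports and the appropriate heights.

For the $\gamma$-exponent, only a neighborhood of $\partial B$ and the patterns matter, since $|u|\ge c$ elsewhere. The former contributes at most $C\eps^{1/(\beta\wedge1)}\le C\eps^\gamma$ for $\eps\le1$. For $\eps<\ell^\beta/2$, by \eqref{profile} a pattern contributes at most
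\[
C\tau^\gamma\ell^{\beta\gamma-d}\cdot\ell^d\big(\eps/(\tau\ell^\beta)\big)^\gamma=C\eps^\gamma .
\]
For type II this holds with $\tau=1$, also after the perturbation, by the bound on the radial derivative. For $\ell^\beta/2\le\eps\le1$, a pattern contributes at most $C(R+\eps^{1/\beta})^d\le C\eps^\gamma$, because $\beta\gamma\le d$.

The set $\Gamma$ is $B$ minus holes, each inside a ball $\cB(z_k,2\ell)$. A hole is either a ball or the region under a radial graph with bounded Lipschitz constant. As $d\ge2$, $\Gamma$ is path connected. Every point of $\Gamma$ near a pattern is the vertex of a cone in $\Gamma$ of fixed aperture and height $c\ell$, which gives the volume condition for $r\le10\ell$. For $r>10\ell$, the holes that meet $\cB(x,r)$ lie in disjoint balls $\cB(z_k,8\ell)\subset\cB(x,2r)$, so their total volume is at most $2^{-d}\Leb(\cB(x,r))$. This gives GA for $r_0$ small enough.

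\paragraph{Step 3: the labels.} For signs $\sigma$, $s_k$ and for $0<a\le1/2$, let $2\eta-1=s_k/2$ on $S_k$, and $2\eta-1=\sigma a$ elsewhere. By \eqref{inout}, CA($\lambda$) holds provided that $s_k=\sigma$ whenever $t_k>0$. In that case $\delta_1\ge\frac\lambda2\sum_{t_k>0}\Leb(S_k)$, and the loss of a classifier $g$ is at least
\begin{equation}\label{loss}
\lambda a\,\Leb\big(B_0\cap\{2g-1\ne\sigma\}\big)+\frac\lambda2\sum_{k:\,t_k>0}\Leb\big(S_k\cap\{2g-1\ne\sigma\}\big).
\end{equation}
The divergence between two labels with $2\eta-1=\pm a$ is at most $4a^2$.

\paragraph{Step 4: part (i).} First use no pattern, and take $a=\max\{C\delta,n^{-1/2}/2\}$, so that $\delta_1\ge\delta$. Testing $\sigma=1$ against $\sigma=-1$ at each point of $B_0$ gives $\cR_{n,m}(\delta)\ge cn^{-1/2}e^{-Cn\delta^2}$.

Next use cells of type I with $\tau=1$ and $h^{\beta\gamma}=C\delta$. Fix $s_k=(-1)^k$ and put $t_k=\sigma s_k$. For either value of $\sigma$, at least a third of the $t_k$ are positive, so $\delta_1\ge\delta$. The $\chi^2$-divergence between the two densities is at most $Ch^{\beta\gamma-d}h^{2\beta+d}\le C\delta^{1+2/\gamma}$, and the two regression functions agree on the $S_k$. By \eqref{loss}, every classifier satisfies
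\begin{equation}\label{twopoint}
\max_{\sigma=\pm1}\cE_\lambda\ge c\,a\exp\big(-CN\delta^{1+2/\gamma}-4na^2\big).
\end{equation}
This holds for all $0<\delta\le c$. Taking $a=n^{-1/2}/2$, and keeping the larger of the two bounds, proves (i).

This also proves the lower bound in (ii) when $\beta\gamma=d$. In that case $\beta\ge d$ and $MV=\ell^d(h/\ell)^{\beta-d+1}\le1$, so $\Psi\le n^{-1/2}$, and it suffices to apply \eqref{twopoint} with $\delta=N^{-\alpha}$. From now on, $\beta\gamma<d$.

\paragraph{Step 5: two priors with equal moments.} Let $K=\lceil3\log_2N\rceil$ and $\tau=1/(16K^2)$. By the extremal property of Chebyshev polynomials, a polynomial $f$ of degree at most $K$ with $|f|\le1$ on $[-1,-\tau]$ satisfies
\[
|f(\tau)|\le\cosh\Big(K\,\mathrm{arccosh}\Big(1+\frac{4\tau}{1-\tau}\Big)\Big)\le e^{K\sqrt{16\tau}}=e .
\]
By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu_+-\nu_-$ on $[-1,-\tau]$, of total variation at most $e$, that represents $f\mapsto f(\tau)$ on these polynomials. Taking $f=1$ shows that $\nu_+$ has mass at most $(1+e)/2<2$, and that $\nu_-$ plus a unit mass at $\tau$ has the same mass. Normalize these two measures to get probability measures $\mu_0$ and $\mu_1$. They have the same first $K$ moments. The measure $\mu_0$ lives on $[-1,-\tau]$, the measure $\mu_1$ lives on $[-1,-\tau]\cup\{\tau\}$, and $\mu_1(\{\tau\})\ge1/2$.

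\paragraph{Step 6: part (ii).} Let $(h,\ell)$ attain the maximum in \eqref{psi}, and let $c_2$ be a small constant. In $B_1$ put cells of type I and width $c_2h_N$; they will provide the margin. In $B_2$ put cells of type I and width $c_2h$ if $\beta\le1$, and cells of type II with scales $(c_*c_2h,c_2\ell)$ if $\beta>1$. The cells in $B_2$ satisfy
\begin{equation}\label{cells}
n\,\Leb(S_k)\le C,\qquad\sum_k\Leb(S_k)\ge c\,\tau^{\gamma\vee1}\Psi .
\end{equation}
By \eqref{psibounds}, $h^{\beta\gamma}\ge\Psi\ge N^{-\beta\gamma/d}$, so there are at most $CN$ cells in all.

Take $a=n^{-1/2}/2$. Draw $\sigma$ and the $s_k$ as independent uniform signs. Given these, draw the $t_k$ independently, from $\mu_1$ if $s_k=\sigma$ and from $\mu_0$ otherwise. Then CA($\lambda$) always holds. The events $\{t_k>0\}$ are independent and have probability at least $1/4$, and $B_1$ contains at least $N^c$ cells. By Hoeffding's inequality, $\delta_1\ge c\tau^\gamma N^{-\alpha}\ge\delta$ except with probability $e^{-cN^c}$. Since the loss is at most $1$, the minimax risk is at least the Bayes risk minus $e^{-cN^c}$.

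We show that the sample barely distinguishes $\mu_0$ from $\mu_1$. Fix all the signs, and all the parameters except one $t_k$. Let $q$ be the density for $t_k=0$. The likelihood ratio of the $N$ feature vectors with respect to $q^{\otimes N}$ is
\[
\prod_{i=1}^N\Big(1+t_k\frac{\psi_k}{q}(X_i)\Big)=\sum_{l=0}^Nt_k^l\,e_l,
\]
where $e_l$ is the $l$th elementary symmetric polynomial of the variables $(\psi_k/q)(X_i)$. Under $q^{\otimes N}$ these are independent and centered. Hence, for $c_2$ small enough,
\[
\E e_l^2=\binom Nl\Big(\int\frac{\psi_k^2}{q}\Big)^l\le\big(CN(c_2h_N)^{2\beta+d}\big)^l\le4^{-l}.
\]
The mixtures over $t_k\sim\mu_0$ and $t_k\sim\mu_1$ are thus at total variation distance at most $\sum_{l>K}2^{-l}\le N^{-3}$. Adding the labels does not change this distance, because $\eta$ depends only on the signs. Proceeding one cell at a time, we can replace the priors of any set of cells by $\mu_0$ at a cost of at most $CN^{-2}$ in total variation.

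Fix a cell $k$ in $B_2$ and condition on $\{t_k=\tau\}$. This event has probability at least $1/4$, is independent of $\sigma$ and of the other cells, and forces $s_k=\sigma$. Replace the priors of all other cells by $\mu_0$, which makes their variables $(s_l,t_l)$ independent of $\sigma$. Given these variables, the two values of $\sigma$ lead to the same density, and to samples at divergence at most $4na^2+Cn\Leb(S_k)\le C$. Therefore, for every classifier $\hat g$ and every $x\in S_k$,
\[
\p\big(2\hat g(x)-1\ne\sigma\,\big|\,t_k=\tau\big)\ge c-CN^{-2}.
\]
The same argument without conditioning applies to $x\in B_0$. By \eqref{loss} and \eqref{cells}, the Bayes risk is at least $c(n^{-1/2}+\tau^{\gamma\vee1}\Psi)$. The correction $e^{-cN^c}$ is negligible compared with $n^{-1/2}\ge N^{-1/2}$, and the proof is complete.

\subsection{Proof of Proposition~\ref{limits}}

(a) Use \eqref{twopoint} with $a^2=\delta^{1+2/\gamma}$. The two distributions then do not depend on $n$. Under one of them, $\limsup\cE_\lambda^{1/n}\ge\exp(-C(A+1)\delta^{1+2/\gamma})$. Since $\gamma<2$, for small $\delta$ this exceeds $1-\delta^2/2\ge1-H_1$.

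(b) We modify the cells of type II. Fix a small constant $\ell$, replace $U$ by $U^3$, and take $\psi_k=h^\beta\tilde\omega^3((x-x_k)/h)$. Here $\tilde\omega$ is smooth, is supported in $\cB(0,8)$, equals $1$ on the unit ball, and has $\int\tilde\omega^3=0$. On a cell, $u$ has the sign of $U+t_k^{1/3}h^{\beta/3}\tilde\omega((x-x_k)/h)$. As $\beta/3>1$, GA holds as before for small $h$.

In a fixed neighborhood of the spheres, the third radial derivative of $U^3$ is at least $c$, and that of the perturbation is $O(h^{\beta-3})$. If $f'''\ge c$ on an interval, then $\{|f|\le\eps\}$ has length at most $C\eps^{1/3}$, as one sees by taking the third divided difference at four well-spaced points of this set. Hence $p\in\Sigma$ with $\gamma=1/3$.

The sets $S_k=\{\|x-x_k\|<h,\ |U|^3<\tau h^\beta\}$ satisfy \eqref{inout}. There are $\asymp h^{1-d}$ of them, each of volume $\asymp\tau^{1/3}h^{d-1+\beta/3}$. Take $h=n^{-1/(d-1+\beta/3)}$, which is $o(h_N)$ for $N=n$. Then $n\Leb(S_k)\le C$, and Step~6 of Section~\ref{lower}, with no cells in $B_1$, gives the lower bound $c\tau^{1/3}h^{\beta/3}$, as claimed.

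It remains to bound $\Psi$. For a feasible pair, write $h/\ell=h^s$ with $0\le s\le1$. The constraint $nV\le M$ gives $V\le n^{-(\beta\gamma+s\beta(1-\gamma))/(d+s(\beta-1))}$. The exponent is monotone in $s$, so $\Psi\le\max\{n^{-\beta/(3d)},n^{-\beta/(\beta+d-1)}\}$. Finally, $\beta+3d-3$ is larger than each of $3d$, $\beta+d-1$ and $2\beta$.

\end{document}
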